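\documentclass[a4paper]{amsproc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{prop}{Proposition}[section]
 \newtheorem{lem}{Lemma}[section]
 \newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
 \newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
 \newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mf}{\mathfrak}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\eps}{\varepsilon}

\title[Regular models of wildly ramified abelian varieties]{Constructing regular models of wildly ramified abelian varieties via log regular quotients}
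\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an abelian variety of dimension $g$ over a complete discrete valuation field with perfect residue field of characteristic $p$. We show that $A$ has a regular projective model with strict normal crossings if it has potentially ordinary reduction and its wild monodromy group has order $p$. We also show this for every $A$ when $p=2g+1$. For the proof we resolve, in any dimension and in mixed as well as equal characteristic, the wild quotient singularities of a class of automorphisms of order $p$.
\end{abstract}

\maketitle

\section*{Introduction}
Log geometry gives a good picture of the degeneration of a semi-stable abelian variety over a complete discrete valuation field $K$. The variety extends to a log abelian variety \cite{kkn2,kkn4}, and its finite subgroup schemes extend to log finite flat group schemes \cite{zhao}. It also has a regular projective model whose reduced special fibre has strict normal crossings. This is a theorem of Klaus K\"unnemann \cite{kun}, based on the constructions of \cite{mum} and \cite{fc}. Ofer Gabber's modification theorem \cite{it} carries the last result over to tamely ramified abelian varieties. These include all abelian varieties of dimension $g$ when the residue characteristic $p$ exceeds $2g+1$.

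For a wildly ramified abelian variety the existence of a regular proper model is an open problem. The natural model is the quotient of a semi-stable one by a Galois group, and it has wild quotient singularities. Regular proper models exist for $g\le 2$ by resolution of singularities in low dimension \cite{lip,cp}, and the singularities that occur for curves are studied in \cite{lor} and \cite{ow}. In this paper we construct regular projective models with strict normal crossings for two classes of wildly ramified abelian varieties, with no bound on the dimension, see Theorem \ref{thm3.3}. The first class consists of the varieties with potentially ordinary reduction, for example potentially totally degenerate reduction, whose wild monodromy group has order $p$. The second consists of all wildly ramified varieties with $p=2g+1$. We know of no earlier result covering either class. We do not solve the general problem. Wild monodromy groups of larger order, and the remaining non-ordinary cases, are left open.

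In the first section we consider an automorphism of order $p$ of a log regular scheme whose logarithmic fixed ideal is invertible. We prove that the quotient becomes log regular after one canonical normalised blow-up, see Theorem \ref{thm1.1}. The local analysis is a toric version of results of Kir\'aly and L\"utkebohmert \cite{kl} and of Totaro \cite{tot}. The blow-up is modelled on the torific ideals of \cite{adj} and \cite{at}.

The main difficulty is to make the logarithmic fixed ideal invertible, since blowing up changes this ideal. In the second section we achieve it by means of a filtration generated by iterated differences, see Proposition \ref{prop2.1}. The filtration starts from a certain thickening of the fixed locus. In Proposition \ref{prop2.2} we construct this thickening globally, using the classical fact that the norm is additive modulo traces. In the last section we apply these results to abelian varieties, and also to Weil restrictions.

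\section*{Notation and conventions}
Let $R$ be a complete discrete valuation ring with fraction field $K$ and perfect residue field $k$ of characteristic $p>0$. An \emph{snc model} of a smooth projective $K$-scheme $V$ is a regular flat projective $R$-scheme with generic fibre $V$ whose reduced special fibre is a strict normal crossings divisor.

We give every flat $R$-scheme the log structure defined by its special fibre. Log regularity, in the sense of \cite{kato} and \cite{niz}, always refers to this log structure. Our schemes are excellent and projective over $R$, so log regularity can be checked on the completed strict henselisations at closed points. Let $(B,\mf m)$ be such a ring, and let $M_B$ be the group of units of $B\otimes_RK$. If $B$ is log regular, then $P=(B\cap M_B)/B^\times$ is an fs monoid with group $M_B/B^\times$, and a splitting of $M_B\to M_B/B^\times$ gives a chart $P\to B$. We write $I_B$ for the ideal generated by $P-\{1\}$. Elements $x_1,\dots,x_d$ lifting a regular system of parameters of $B/I_B$ are called \emph{parameters}. A \emph{monomial} is a product of an element of $P$ and powers of the $x_j$.

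Conversely, let $P\to B$ be a local homomorphism from a sharp fs monoid which is invertible exactly on the generic fibre. If $\mf m$ is generated by $P-\{1\}$ and $\dim B-\operatorname{rank}P^{\mathrm{gp}}$ further elements, then $B$ is log regular, see \cite[2.1, 2.3, 11.6]{kato}.

In Sections 1 and 2 the field $k$ is algebraically closed, and $L/K$ is a cyclic extension of degree $p$ with generator $\sigma$. We fix a uniformiser $\pi$ of $L$ and put
\[
\eps=\sigma\pi/\pi-1,\qquad \Delta=\sigma-1,\qquad \Tr=\sum_{i=0}^{p-1}\sigma^i,\qquad \Nm=\prod_{i=0}^{p-1}\sigma^i .
\]
By \cite[Ch. III--V]{ser} and Hilbert's Theorem 90 we have
\begin{equation}\label{eq0.1}
\ker(\Nm|L^\times)\subset 1+\eps\OO_L,\qquad p\in\eps^{p-1}\OO_L,\qquad \Nm(1+\pi\OO_L)=1+\mf m_R .
\end{equation}
We often use the identities
\begin{equation}\label{eq0.2}
\Delta(fh)=\Delta f\cdot h+f\cdot\Delta h+\Delta f\cdot\Delta h,\qquad \Tr\equiv\Delta^{p-1} \bmod p\Z[\sigma].
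\end{equation}

A \emph{$\sigma$-scheme} is a flat projective $\OO_L$-scheme with an automorphism of order $p$ lying over $\sigma$, again denoted by $\sigma$. A \emph{fixed point} is a closed point fixed by $\sigma$. The \emph{fixed locus} is the closure of the set of fixed points. It lies in the special fibre, and $\sigma$ acts freely outside it. A \emph{symmetry} of a $\sigma$-scheme is an automorphism which lies over an automorphism of $\OO_L$ and normalises $\langle\sigma\rangle$. Note that a unit of norm one in the local ring at a fixed point is congruent to $1$ modulo the maximal ideal.

\section{Quotients by log principal automorphisms}
Let $Y$ be a log regular $\sigma$-scheme.

\begin{defn}\label{def1.1}
We call $\sigma$ \emph{log principal} on $Y$ if there is an invertible ideal $\mf r\subset\OO_Y$ with the following properties at every fixed point $y$, where $B=\hat\OO_{Y,y}$.
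\begin{enumerate}[(1)]
\item $\sigma z/z-1\in\mf rB$ for all $z\in M_B$.
\item $\sigma z/z-1$ generates $\mf r_y$ for some $z\in\OO_{Y,y}[1/\pi]^\times$.
\end{enumerate}
\end{defn}

The aim of this section is to prove the following.

\begin{thm}\label{thm1.1}
Suppose that $\sigma$ is log principal on $Y$. Then there is a coherent ideal $\mf t\subset\OO_Y$, trivial on the generic fibre and stable under all symmetries, whose normalised blow-up $Y'$ has log regular quotient $Y'/\langle\sigma\rangle$.
\end{thm}

We start with the local situation. Let $B$ be the completed local ring at a fixed point of a log regular $\sigma$-scheme, and let $\rho\in B$. Assume that
\begin{equation}\label{eq1.1}
\text{the elements $\sigma z/z-1$, for $z\in M_B$, generate $\rho B$.}
\end{equation}
Each $\sigma z/z$ is then a unit of norm one, so $\rho\in\mf m$. Since $\rho$ divides $\eps$, we have $\rho\in M_B$ and $p\in\rho B$. Since $B$ is additively generated by units, we have $\Delta(mB)\subset\rho mB$ for all $m\in M_B$. We call $z\in M_B$ \emph{admissible} if $\sigma z/z-1$ generates $\rho B$. Let $E$ be the fraction field of $B^\sigma$.

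\begin{lem}\label{lem1.1}
Let $z$ be admissible. For every $m\in M_B$ we have
\[
mB=\bigoplus_{i=0}^{p-1}(mB\cap Ez^i).
\]
In particular $m$ is a unit multiple of an element of some $Ez^i$.
\end{lem}
\begin{proof}
Put $z_i=\sigma^iz$ and write $\sigma z/z=1+c$. Then $z_i/z\equiv1+ic\bmod\rho\mf m$, so $z_i-z_0\in z\rho B^\times$ for $0<i<p$. Let $f\in mB$, and write $f=Q(z)$ with $Q\in E[T]$ of degree less than $p$. The divided differences $D_i=Q[z_0,\dots,z_i]$ satisfy
\[
D_0=f,\qquad D_{i+1}=\Delta D_i/(z_{i+1}-z_0).
\]
By induction $D_i\in mz^{-i}B$. Newton's formula gives
\[
Q(zT)=\sum_iD_iz^i\prod_{j<i}(T-z_j/z)\in mB[T],
\]
and the coefficients of this polynomial are the components of $f$. Finally, one of the components of $m$ must generate $mB$, because $B$ is local.
\end{proof}

For an admissible $z$ and $0\le i<p$ we put $B_i=B\cap Ez^i$. Thus $B=\bigoplus B_i$ and $B_0=B^\sigma$. We say that $B$ is of the \emph{first kind} if some unit is admissible, and of the \emph{second kind} otherwise. Consider the group
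\[
\Phi=M_B/B^\times(M_B\cap E).
\]
By Lemma \ref{lem1.1} it is generated by any admissible $z$. It is killed by $p$, since $\Nm(z)/z^p$ is a unit. So $\Phi$ is trivial if $B$ is of the first kind. If $B$ is of the second kind, then $\Phi$ has order $p$, and the admissible elements are exactly those with nontrivial class in $\Phi$.

Suppose that $B$ is of the second kind. We choose a basis of $M_B/B^\times$ which is represented by invariant elements and one admissible element $z$. This gives a chart $P\to B$. For $i\neq0$ every unit of $B_i$ would be admissible, so $B_i\subset\mf m$. Hence $\mf m$ is the sum of its components, and we can choose each parameter $x_j$ in one of the $B_i$. Every quotient $\mu$ of two monomials then lies in $Ez^e$ for some integer $e$. We call $e\bmod p$ the \emph{weight} of $\mu$, and put
\[
\tilde\mu=\mu\cdot(\Nm(z)/z^p)^{\lfloor e/p\rfloor}.
\]
For a monomial $\mu$ of weight $i$ this is a unit multiple of $\mu$ lying in $B_i$.

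\begin{lem}\label{lem1.2}
Suppose that $B$ is of the second kind. Every element of $B_i$ is a convergent sum of terms $c\tilde\mu$, where $c\in R$ is a Teichm\"uller representative and $\mu$ is a monomial of weight $i$. In particular the ideal $B_iB$ is generated by the monomials of weight $i$.
\end{lem}
\begin{proof}
Monomials generate $\mf m$, so every element of $B$ is a convergent sum of terms $c\tilde\mu$. The projection $B\to B_i$ is a homomorphism of finite $B^\sigma$-modules, hence continuous. We apply it term by term.
\end{proof}

\begin{lem}\label{lem1.3}
The ring $B^\sigma$ is log regular if $B$ is of the first kind, or if $\Delta B\subset\rho I_B$.
\end{lem}
\begin{proof}
Suppose that $B$ is of the first kind, and take $z$ to be a unit. Then $B$ is free over $B^\sigma$ by Lemma \ref{lem1.1}. Since $\Phi$ is trivial, we can choose the chart $P\to B$ with values in $B^\sigma$. The regular ring $B/I_B$ is finite free over the quotient of $B^\sigma$ by $P-\{1\}$. So this quotient is regular of the same dimension, and $B^\sigma$ is log regular.

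Now suppose that $B$ is of the second kind and $\Delta B\subset\rho I_B$. For $f\in B_i$ with $i\ne0$, the element $\Delta f$ is a unit multiple of $\rho f$. Hence $B_i\subset I_B$, and we can choose all the $x_j$ in $B^\sigma$. Let $P'\subset P$ be the submonoid of elements of weight zero. It is fs of the same rank as $P$, and $\mu\mapsto\tilde\mu$ is a homomorphism $P'\to B^\sigma$ which is invertible exactly on the generic fibre. By Lemma \ref{lem1.2} the maximal ideal of $B^\sigma$ is generated by $P'-\{1\}$ and the $x_j$. Since $\dim B^\sigma=\dim B$, the ring $B^\sigma$ is log regular.
\end{proof}

\begin{lem}\label{lem1.4}
Suppose that $\sigma$ is log principal on $Y$. There is a coherent ideal $\mf t$, trivial outside the fixed locus, such that $\mf tB=\prod_{i=1}^{p-1}B_iB$ at every fixed point. It is stable under all symmetries.
\end{lem}
\begin{proof}
The fixed locus is covered by $\sigma$-stable affine opens $\Spec C$ with elements $z\in C[1/\pi]^\times$ such that $\sigma z/z$ is a unit of $C$ and $\sigma z/z-1$ generates $\mf r$. On such an open we take the product of the ideals
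\[
z^i\cdot(z^{-i}C)^\sigma\cdot C,\qquad 1\le i\le p-1 .
\]
By Galois descent they are trivial where $\sigma$ acts freely. Taking invariants commutes with flat base change over $C^\sigma$, so their completions at a fixed point are the ideals $B_iB$. The ideal $z^i(z^{-i}B)^\sigma B$ depends only on the class of $z^i$ in $\Phi$. If $\Phi$ is trivial, it is the unit ideal. Otherwise these classes run through the nontrivial elements of $\Phi$. So the product depends neither on $z$ nor on the choice of the generator $\sigma$, and the local ideals glue.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.1}]
Let $\mf t$ be as in Lemma \ref{lem1.4}. Outside the fixed locus we have $Y'=Y$, and the quotient map is \'etale. At a fixed point of the first kind $\mf t$ is trivial, and Lemma \ref{lem1.3} applies.

Let $y$ be a fixed point of the second kind, with completed local ring $B$. For $1\le i\le p-1$ let $S_i$ be the set of monomials of weight $i$ which involve no parameter of weight zero. By Lemma \ref{lem1.2} it generates $B_iB$. It contains an element of $P$, because $P$ maps onto $\Phi$. So Lemma \ref{lemA.1} applies, with $\lambda(j)$ the weight of $x_j$ whenever this weight is nonzero. It shows that $Y'$ is log regular above $y$. It remains to treat a fixed point $y'$ above $y$. Let $B'$ be its completed local ring, and let $m_i$, $J$, $G$ and $\xi_j$ be as in Lemma \ref{lemA.1}.

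Every quotient $\mu$ of two monomials satisfies $\sigma\mu/\mu=(\sigma z/z)^e$ for some $e$, and hence $\sigma\mu/\mu\in1+\rho B$. By Lemma \ref{lemA.1} (3) we get $\Delta B'\subset\rho B'$. By Lemma \ref{lemA.1} (2) the condition (\ref{eq1.1}) then holds for $B'$ with the same $\rho$, and $z$ is still admissible. If $B'$ is of the first kind, we are done by Lemma \ref{lem1.3}.

Suppose that $B'$ is of the second kind. An element of $G\cap B'$ of nonzero weight is admissible, so it is not a unit and lies in $I_{B'}$. In particular $m_i\in I_{B'}$ for all $i$, and therefore
\[
\Delta B\subset\rho\sum_{i\ne0}B_iB\subset\rho I_{B'} .
\]
If $\mu\in G\cap B'$ has nonzero weight, then $\Delta\mu\in\rho\mu B'\subset\rho I_{B'}$. If $\mu\in B'$ is a quotient of monomials of weight zero, for instance one of the $\xi_j$, then $\sigma\mu/\mu$ is a power of $(\sigma z/z)^p$. This lies in $1+\rho^2B$, because $p\in\rho B$. So again $\Delta\mu\in\rho I_{B'}$. By Lemma \ref{lemA.1} (3) and (\ref{eq0.2}) we conclude that $\Delta B'\subset\rho I_{B'}$, and Lemma \ref{lem1.3} applies.
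\end{proof}

\section{Making an automorphism log principal}
Let $X$ be a regular $\sigma$-scheme whose reduced special fibre is a strict normal crossings divisor. Let $n$ be a positive divisor of $p-1$, and put $m=(p-1)/n$. We shall only need $n=1$ and $n=2$.

Let $B$ be the completed local ring at a fixed point. Suppose that $B$ has a regular system of parameters of the form
\begin{equation}\label{eq2.1}
t_1,\dots,t_r,\qquad y_1,\dots,y_a,\qquad \Delta^ix_j\quad(0\le i<m,\ 1\le j\le c),
\end{equation}
where $t_1\cdots t_r$ defines the reduced special fibre. We assign weights
\[
\wt(\eps)=n,\qquad \wt(\Delta^ix_j)=1+in .
\]
For $\lambda\in\Z$ let $F^\lambda$ be the ideal generated by the products of $\eps$ and the parameters $\Delta^ix_j$ of total weight at least $\lambda$. Thus $F^\lambda=B$ for $\lambda\le0$.

\begin{defn}\label{def2.1}
The system (\ref{eq2.1}) is \emph{standard of type $n$} if the following hold.
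\begin{enumerate}[(1)]
\item All $\sigma t_i/t_i-1$ and all $\Delta y_i$ lie in $F^n$.
\item For each $j$ we have $\Delta^mx_j\in x_j^pB^\times+\eps F^{p-n}+F^{p+1}$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop2.1}
Let $\mf a\subset\OO_X$ be a $\sigma$-stable coherent ideal which is trivial outside the fixed locus. Suppose that every fixed point has a standard system of type $n$ with $F^1=\mf aB$. Then there is a morphism $Y'\to X$ of $\sigma$-schemes such that $Y'/\langle\sigma\rangle$ is log regular. It is a composition of normalised blow-ups of ideals which are trivial on the generic fibre and stable under all symmetries preserving $\mf a$.
\end{prop}

We first show that the ideals $F^\lambda$ exist globally.

\begin{lem}\label{lem2.1}
For a standard system we have $\Delta F^\lambda\subset F^{\lambda+n}$ for all $\lambda\ge0$. For $\lambda\ge2$ we have
\begin{equation}\label{eq2.2}
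F^\lambda=\sum_{0<i<\lambda}F^iF^{\lambda-i}+\eps F^{\lambda-n}+B\cdot\Delta F^{\lambda-n}.
\end{equation}
\end{lem}
\begin{proof}
The automorphism $\sigma$ fixes the Teichm\"uller representatives, and it fixes the parameters modulo $F^n$. So $\Delta B\subset F^n$. We have $\Delta\eps\in\eps^2B$ by (\ref{eq0.1}). Since $1+mn=p$, Definition \ref{def2.1} (2) shows that $\Delta w\in F^{\wt(w)+n}$ for every parameter $w=\Delta^ix_j$. The first assertion now follows from (\ref{eq0.2}). It gives the inclusion $\supset$ in (\ref{eq2.2}).

Conversely, consider a generating product of weight at least $\lambda\geq 2$. If it has two or more factors, it lies in the first sum. Otherwise it is $\eps$, which lies in the second term, or it is $\Delta^ix_j$ with $i\ge1$, which lies in the third.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2.1}]
We put $\mathcal F^\lambda=\OO_X$ for $\lambda\le0$ and $\mathcal F^1=\mf a$. For $\lambda\geq 2$ we define $\mathcal F^\lambda$ by the formula (\ref{eq2.2}) on $\sigma$-stable affine opens. As $\Delta$ is linear over the invariants, this commutes with localisation and completion. So $\mathcal F^\lambda$ is a coherent ideal, trivial outside the fixed locus, with completion $F^\lambda$ at each fixed point. It is stable under the symmetries preserving $\mf a$.

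Let $X_1$ be the normalised blow-up of $\mathcal F^1\cdots\mathcal F^p$. On $X_1$ consider the ideal
\[
\mf r=\sum_{\lambda=0}^{p-n}(\mathcal F^{\lambda+n}\OO_{X_1})(\mathcal F^\lambda\OO_{X_1})^{-1},
\]
and let $Y$ be its normalised blow-up. At a fixed point of $X$, the element $\eps$ is a unit times a product of the $t_i$. So Lemma \ref{lemA.1} applies, with $S_\lambda$ the set of generating products of weight at least $\lambda$, and with $\lambda(w)=\wt(w)$ for $w=\Delta^ix_j$. Hence $X_1$ is log regular, and so is its log blow-up $Y$. By Theorem \ref{thm1.1} it suffices to show that $\sigma$ is log principal on $Y$.

Let $y\in Y$ be a fixed point, and let $B$ be the completed local ring of $X$ at its image. Let $(\OO,\mf n)$ be the local ring of $Y\times_X\Spec B$ at $y$. Choose generators $m_\lambda\in S_\lambda$ of $F^\lambda\OO$ for $1\le\lambda\le p$, put $m_0=1$, and let $\rho$ generate $\mf r\OO$. Thus
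\begin{equation}\label{eq2.3}
m_{\lambda+n}\in\rho m_\lambda\OO\qquad(0\le\lambda\le p-n),
\end{equation}
and for at least one such $\lambda$ the element $m_{\lambda+n}$ generates $\rho m_\lambda\OO$.

We check condition (1) of Definition \ref{def1.1}. We have $\Delta B\subset F^n\subset\rho\OO$ and $\sigma t_i/t_i\in1+\rho\OO$. Every parameter $w=\Delta^ix_j$ has weight at most $p-n$, so
\begin{equation}\label{eq2.4}
\Delta w\in\rho\, m_{\wt(w)}\OO
\end{equation}
by Lemma \ref{lem2.1} and (\ref{eq2.3}). If $w$ generates the $\sigma$-stable ideal $F^{\wt(w)}\OO$, then $\sigma w/w$ is therefore a unit congruent to $1$ modulo $\rho$. So the same holds for $\sigma\mu/\mu$, for all $\mu$ in the group $G$ of Lemma \ref{lemA.1}. By (\ref{eq2.4}) we also get $\Delta(w/m_{\wt(w)})\in\rho\OO$ for every $w=\Delta^ix_j$. Now Lemma \ref{lemA.1} (3) gives $\Delta\OO\subset\rho\OO$, and Lemma \ref{lemA.1} (2) gives condition (1).

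Suppose that condition (2) fails. Up to units, the $t_i$ and the $m_\lambda$ come from $\OO_{Y,y}$, and they generate $G$. Moreover the units of $\OO_{Y,y}$ are dense in $\OO^\times$. So $\sigma z/z\in1+\rho\mf n$ for all $z\in\OO[1/\pi]^\times$. It follows that $\Delta(z\OO)\subset\rho z\mf n$ for all such $z$. In particular
\begin{equation}\label{eq2.5}
\eps\in\rho\mf n,\qquad \Delta w\in\rho\,m_{\wt(w)}\mf n\quad\text{for all parameters }w=\Delta^ix_j .
\end{equation}
Note that $x_j^n\in F^n\subset\rho\OO$ for all $j$. We distinguish two cases.

Assume first that $x_j^n\in\rho\mf n$ for all $j$. Then every product of $n$ of the $x_j$ lies in $\rho\mf n$. For $0\le\lambda\le p-n$, the product $m_{\lambda+n}$ has a factor $v$ which is $\eps$, or a parameter $\Delta^ix_j$ with $i\ge1$, or a product of $n$ of the $x_j$. In each case $v\in\rho\,m_{\wt(v)-n}\mf n$, using (\ref{eq2.5}). Hence $m_{\lambda+n}\in\rho m_\lambda\mf n$ for all these $\lambda$. This contradicts the choice of $\rho$.

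Assume next that $x^n$ generates $\rho\OO$ for some $x=x_j$. Since $m_1$ divides $x$ and $m_1^n\in F^n\subset x^n\OO$, the element $x$ generates $m_1\OO$. By (\ref{eq2.3}) we get $m_{1+in}\in x^{1+in}\OO$ for $0\le i\le m$. As $\eps\in x^n\mf n$, it follows that $F^\lambda\subset x^\lambda\OO$ for all $\lambda\geq 0$, and that
\[
\eps F^{p-n}+F^{p+1}\subset x^p\mf n .
\]
So $\Delta^mx$ generates $x^p\OO$ by Definition \ref{def2.1} (2). But (\ref{eq2.5}) gives $\Delta^mx\in\rho m_{p-n}\mf n\subset x^p\mf n$. This is again a contradiction.
\end{proof}

We now describe the actions to which we shall apply Proposition \ref{prop2.1} with $n=1$. Put $U_0=1+\pi\OO_L$.

\begin{defn}\label{def2.2}
A fixed point with completed local ring $(B,\mf m)$ is \emph{multiplicative} if $B$ has a regular system of parameters $t_1,\dots,t_r,v_1-1,\dots,v_s-1$ with the following properties.
\begin{enumerate}[(1)]
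\item The product $t_1\cdots t_r$ defines the reduced special fibre.
\item The $\Z_p$-submodule $U$ of the multiplicative group $1+\mf m$ generated by $U_0$ and the $v_i$ is $\sigma$-stable and contains all $\sigma t_i/t_i$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem2.2}
A multiplicative fixed point has a standard system of type $1$ such that the ideal $\mf p$ generated by the $\Delta^ix_j$ is $\sigma$-stable, and $\Nm(x_j)\in\Tr(\mf p)$ for all $j$.
\end{lem}
\begin{proof}
The quotient $U/U_0$ is a free $\Z_p$-module of rank $s$. Lifts of any basis of it can play the role of the $v_i$. The kernel of the norm on $U/U_0$ is saturated, and it is a free module over $\Z_p[\zeta_p]$. Let $u_1,\dots,u_c\in U$ lift a basis of this module. Then $\Nm(u_j)\in1+\mf m_R$, so by (\ref{eq0.1}) we can arrange that $\Nm(u_j)=1$. We complete the $\sigma^iu_j$, for $0\le i<p-1$, to a basis of $U/U_0$ by elements $1+y_1,\dots,1+y_a$ of $U$. Put $x_j=u_j-1$. The $\Delta^ix_j$ with $0\le i<p-1$ are unitriangular integral combinations of the $\sigma^iu_j-1$. So we get a system (\ref{eq2.1}), and $\mf p$ is $\sigma$-stable because $\Nm(u_j)=1$.

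An element of $U$ of norm one is a product of $p$-adic powers of the $\sigma^iu_j$ and an element of $U_0$ of norm one. So it lies in $1+\mf p+\eps B=1+F^1$. Applied to $\sigma t_i/t_i$ and $\sigma(1+y_i)/(1+y_i)$, this gives condition (1) of Definition \ref{def2.1}.

Let $x=x_j$. We expand $\Nm(1+x)=1$ as a sum over the subsets of $\Z/p$. Translation acts freely on the proper nonempty subsets, so
\begin{equation}\label{eq2.6}
\Tr(x)+\Tr(h)+\Nm(x)=0,
\end{equation}
where $h$ is an integral polynomial in the $\Delta^ix$ with no terms of degree less than two. In particular $\Nm(x)\in\Tr(\mf p)$. Note that $p\mf p\subset\eps F^{p-1}\subset F^p$ by (\ref{eq0.1}).

Suppose that $\Delta^{p-1}x\in F^e$ for some $1\le e\le p$. This is true for $e=1$. Since $\Delta^p\in p\Z[\sigma]$, we have $\Delta^ix\in F^{\min(i+1,e)}$ for all $i\geq 0$. By (\ref{eq0.2}), the element $\Delta^{p-1}h$ is an integral combination of products $\Delta^{i_1}x\cdots\Delta^{i_l}x$ with $l\ge2$ and $i_1+\dots+i_l\ge p-1$. Each such product lies in $F^{e+1}$. So (\ref{eq2.6}) gives
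\[
\Delta^{p-1}x\equiv-\Nm(x)\mod p\mf p+F^{e+1}.
\]
As $\Nm(x)\in F^p$, induction shows that we may take $e=p$. Then $\sigma^ix\equiv x\bmod F^2$, so $\Nm(x)\equiv x^p\bmod F^{p+1}$. This gives condition (2) of Definition \ref{def2.1}.
\end{proof}

\begin{prop}\label{prop2.2}
Suppose that all fixed points of $X$ are multiplicative. Then the hypothesis of Proposition \ref{prop2.1} holds with $n=1$, for an ideal $\mf a$ which is stable under all symmetries.
\end{prop}
\begin{proof}
Let $\Spec C$ be a $\sigma$-stable affine open, and let $\mf b\subset C$ be a $\sigma$-stable ideal. The $C^\sigma$-module $H=\mf b^\sigma/\Tr(\mf b)$ is killed by $p$. The expansion used for (\ref{eq2.6}) shows that $\Nm\colon\mf b\to H$ is additive. Its kernel $\mf b'$ is a $\sigma$-stable ideal of $C$, since $\Nm(af)=\Nm(a)\Nm(f)$. The map $\Nm$ is $C^\sigma$-linear if $C^\sigma$ acts on $H$ through the Frobenius of $C^\sigma/p$. This Frobenius is finite. So the formation of $\mf b'$ commutes with localisation, and with completion at a fixed point. We can therefore define coherent ideals by
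\[
\mf a_0=\OO_X,\qquad \mf a_{i+1}=\mf a_i'+\eps\OO_X .
\]
They are stable under all symmetries. They are trivial where $\sigma$ acts freely, because the trace is surjective there.

At a fixed point we take the system of Lemma \ref{lem2.2}. We must show that $\mf a_iB=\mf p+\eps B$ for all $i$ beyond a bound which does not depend on the point. The inclusion $\supset$ follows by induction from $\Nm(x_j)\in\Tr(\mf p)$.

For the other inclusion we pass to the regular ring $\bar B=B/\mf p$. Here $\Delta\bar B\subset\eps\bar B$ and $\sigma t_l/t_l\in1+\eps\bar B$. Let $v$ be the $t_l$-adic valuation of $\bar B$, normalised by $v(\eps)=1$. Then $v(\Delta f)\ge v(f)+1$ for all $f$, and $v(p)\ge p-1$. By (\ref{eq0.2}) we get
\[
v(\Tr f)\ge v(f)+p-1,\qquad\text{while}\qquad v(\Nm f)=p\,v(f).
\]
Induction on $i$ now shows that $v\ge1-p^{-i}$ on $\mf a_i\bar B$. The denominators of the values of $v$ are bounded in terms of the multiplicities of $\eps$ along the special fibre of $X$. So for $i$ beyond a uniform bound we have $v\ge1$ on $\mf a_i\bar B$ for every $l$. This means that $\mf a_i\bar B\subset\eps\bar B$.
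\end{proof}

\section{Regular models of wildly ramified abelian varieties}
We now let $k$ be any perfect field of characteristic $p$. Let $A$ be an abelian variety of dimension $g$ over $K$. There is a smallest extension $K_A$ of $K^{\mathrm{ur}}$ over which $A$ is semi-stable. It is finite over $K^{\mathrm{ur}}$ and Galois over $K$. The group $\Gal(K_A/K^{\mathrm{ur}})$ acts faithfully on the semi-abelian reduction of $A_{K_A}$, see \cite[\S4]{sga7}. Its $p$-Sylow subgroup $W_A$ is the \emph{wild monodromy group} of $A$. We say that $A$ is \emph{potentially ordinary} if the abelian quotient of this reduction is ordinary. This quotient is allowed to be zero.

We use the following two theorems. The first is \cite[Thm. 3.5]{kun}, applied to a suitable power of a symmetric ample line bundle on $A$. See \cite[\S4]{hn} for a similar use of it with a ramified Galois group.

\begin{thm}[K\"unnemann]\label{thm3.1}
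Let $L/K$ be a finite Galois extension with group $\Gamma$ over which $A$ has split semi-stable reduction. Let $0\to T\to\tilde G\to\mathcal B\to0$ be the Raynaud extension over $\OO_L$, and let $\Lambda\subset\tilde G(L)$ be the period lattice. Then $A_L$ has an snc model $X$ over $\OO_L$ to which the action of $\Gamma$ extends. Its formal completion is the quotient by $\Lambda$ of the formal completion of $\tilde X=\tilde G\times^TZ$, where $Z$ is the torus embedding over $\OO_L$ attached to a smooth cone decomposition. The actions of $\Lambda$ and $\Gamma$ on $\tilde X$ extend those on $\tilde G_L$.
\end{thm}

Blowing up the strata of the special fibre in order of increasing dimension subdivides the cones and preserves this description. So we may assume that an element of $\Gamma$ which fixes a geometric point preserves each component of the special fibre through that point.

The second theorem is a special case of \cite[Thm. 1.1 and 5.6.1]{it}.

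\begin{thm}[Gabber]\label{thm3.2}
Let $Z$ be a log regular flat projective $R$-scheme. Let a finite group $H$ act on $Z$ over $R$, freely on the generic fibre and with inertia groups of order prime to $p$. Then there is an equivariant projective modification $Z'\to Z$, which is an isomorphism on generic fibres, such that $Z'/H$ is log regular.
\end{thm}

A log regular flat projective $R$-scheme becomes an snc model of its generic fibre after log blow-ups, see \cite[\S10]{kato} and \cite[\S5]{niz}.

For a finite extension $L/K$ we write $\breve L$ for the completion of $L^{\mathrm{ur}}$. We write $\breve X$ for the base change of an $\OO_L$-scheme $X$ to $\OO_{\breve L}$.

\begin{lem}\label{lem3.1}
Let $V$ be a smooth projective $K$-scheme. Let $L/K$ be a finite Galois extension with group $\Gamma$ and wild inertia group $W$. Let $X$ be an snc model of $V_L$ over $\OO_L$ to which the action of $\Gamma$ extends. Suppose that one of the following holds.
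\begin{enumerate}[(1)]
\item $W$ is trivial.
\item $W=\langle\sigma\rangle$ has order $p$, and $\breve X$ satisfies the hypothesis of Proposition \ref{prop2.1} for the extension $\breve L/\breve L^W$, with an ideal $\mf a$ stable under $\Gal(L^{\mathrm{ur}}/K)$.
\end{enumerate}
Then $V$ has an snc model.
\end{lem}
\begin{proof}
In case (1) we put $Y'=X$. In case (2) the group $\Gal(L^{\mathrm{ur}}/K)$ acts on $\breve X$ by symmetries. The ideals blown up in Proposition \ref{prop2.1} are stable under this group and contain a power of $\pi$. So they descend to $\OO_L$ one after the other. We get a $\Gamma$-equivariant modification $Y'\to X$ with the same generic fibre. In both cases $Y'/W$ is log regular and projective over $R$. The group $\Gamma/W$ acts on it as in Theorem \ref{thm3.2}. Hence $V$ has a log regular projective model, and therefore an snc model.
\end{proof}

We choose a finite Galois extension $L/K$ with $LK^{\mathrm{ur}}=K_A$. After an unramified enlargement of $L$, the variety $A_L$ has split semi-stable reduction. The wild inertia group of $L/K$ is $W_A$.

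\begin{prop}\label{prop3.1}
Suppose that $A$ is potentially ordinary and that $W_A=\langle\sigma\rangle$ has order $p$. Let $X$ be the model of Theorem \ref{thm3.1}. Then all fixed points of $\breve X$ are multiplicative.
\end{prop}
\begin{proof}
We may replace $L$ by $\breve L$. Let $x$ be a fixed point, and let $\tilde x\in\tilde X$ lie above it. The two points have the same completed local ring $(B,\mf m)$. The action of $\sigma$ on $B$ is induced by an automorphism $\sigma'$ of $\tilde X$ fixing $\tilde x$, which is the composition of $\sigma$ with an element of $\Lambda$. After translating by a point of $\tilde G(\OO_L)$, we may assume that $\tilde x$ lies over the origin of the special fibre of $\mathcal B$. On $\tilde G_L$, the map $\sigma'$ is then a semilinear group automorphism followed by a translation. The point of translation maps into $\hat{\mathcal B}(\OO_L)$, where $\hat{\mathcal B}$ is the formal group of $\mathcal B$.

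By hypothesis $\hat{\mathcal B}$ is a split formal torus. Extensions of split formal tori split, so the restriction of $\tilde G$ to $\hat{\mathcal B}$ is the product $\hat{\mathcal B}\times T$. Accordingly $B$ is a completed local ring of $\hat{\mathcal B}\times Z$. Consider the subgroup
\[
\mathcal E=L^\times\cdot\Hom(\hat{\mathcal B},\hat{\mathbb G}_{\mathrm m})\cdot\Hom(T,\Gm)\subset M_B .
\]
It consists of the constant multiples of the characters of $\hat{\mathcal B}\times T$. So it is stable under semilinear automorphisms and under translations, and hence under $\sigma'$.

The group $\pi^\Z\cdot\Hom(T,\Gm)$ has a basis $t_1,\dots,t_r,z_1,\dots,z_l$ with the following properties. The $t_i$ define the components of the special fibre of $Z$ through our point, and the $z_i$ are units which give coordinates on its stratum. We multiply the $z_i$ by constant units so that they lie in $1+\mf m$. Let $v_1,\dots,v_s$ consist of these elements and a $\Z_p$-basis of the characters of $\hat{\mathcal B}$. Then the $t_i$ and the $v_i-1$ form a regular system of parameters of $B$. The module $U$ of Definition \ref{def2.2} is generated by $\mathcal E\cap(1+\mf m)$, so it is $\sigma$-stable. Finally $\sigma t_i/t_i$ lies in $\mathcal E$. It is a unit because $\sigma$ preserves each component through $x$, and it has norm one. So it lies in $U$.
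\end{proof}

We shall use twice that a group of order $p^2$ has no faithful representation of dimension less than $2(p-1)$ which is defined over $\Q_p$ or has rational character. Indeed, the cyclic group needs dimension $p(p-1)$, and the other group needs two Galois orbits of nontrivial characters.

\begin{prop}\label{prop3.2}
Suppose that $p=2g+1$ and that $W_A$ is nontrivial. Then $W_A=\langle\sigma\rangle$ has order $p$, and $A_L$ extends to an abelian scheme $X$ over $\OO_L$. The scheme $\breve X$ satisfies the hypothesis of Proposition \ref{prop2.1} with $n=2$, where $\mf a$ is generated by $\eps$ and the ideal of the zero section.
\end{prop}
\begin{proof}
We may replace $L$ by $\breve L$. The toric part of the reduction has rank less than $p-1$, so $W_A$ acts trivially on it. Hence $W_A$ acts faithfully on the abelian quotient, and on its $\ell$-adic Tate module for $\ell\neq p$. This representation has rational character and dimension at most $p-1$. So the dimension is $p-1$, the reduction is good, and $W_A=\langle\sigma\rangle$ has order $p$. The characteristic polynomial of $\sigma$ is the $p$-th cyclotomic polynomial.

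It follows that $\sigma-1$ is an isogeny of degree $p$ of the special fibre $X_k$. The $p$-adic Tate module of $X_k$ is a free $\Z_p[\zeta_p]$-module of $\Z_p$-rank at most $g<p-1$, so it is zero. The fixed scheme of $\sigma$ on $X_k$ is therefore concentrated at the origin and has length $p$. Being a connected group scheme of order $p$, it has a one-dimensional tangent space. So $\sigma$ has a single Jordan block on the cotangent space of $X_k$ at the origin.

Let $B$ be the completed local ring at the origin, and let $\mf p$ be the ideal of the zero section. Since $(p-1)!$ is invertible, the formal group law is isomorphic to the additive one modulo terms of degree $p$, see \cite{laz}. So the elements of $\mf p/\mf p^p$ which are additive modulo terms of degree $p$ form a $\sigma$-stable $\OO_L$-module $\omega$, which maps isomorphically onto $\mf p/\mf p^2$. Choose $x\in\mf p$ whose class lies in $\omega$ and is a cyclic vector for $\omega/\pi\omega$. Then $\pi,x,\Delta x,\dots,\Delta^{g-1}x$ is a system (\ref{eq2.1}) with $n=2$, $m=g$ and $F^1=\mf aB$. Condition (1) of Definition \ref{def2.1} is clear.

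By Hilbert's Theorem 90, the space $\omega\otimes L$ has a basis of invariant vectors. So $\omega$ has a full flag of saturated $\sigma$-stable submodules. A generator of a graded piece is multiplied by $\sigma$ by an element of norm one, which lies in $1+\eps\OO_L$ by (\ref{eq0.1}). Modulo $\pi$ the flag is the unique $\sigma$-stable one. Descending the flag step by step, we find $a_1,\dots,a_g\in\eps\OO_L$ with
\[
(\Delta-a_g)\cdots(\Delta-a_1)x=0\quad\text{in }\omega .
\]
Here the first $i$ factors from the right send $x$ to an element which is congruent to $\Delta^ix$ modulo $\pi$, and so generates the next graded piece. Since $\Delta(\eps^i\OO_L)\subset\eps^{i+1}\OO_L$, expanding the product gives
\[
\Delta^gx\equiv\sum_{i<g}c_i\Delta^ix\mod\mf p^p,\qquad c_i\in\eps^{g-i}\OO_L .
\]
The sum lies in $\eps F^{p-2}$, and $\mf p^p\subset x^pB+F^{p+1}$. So $\Delta^gx\equiv ux^p$ modulo $\eps F^{p-2}+F^{p+1}$, for some $u\in B$. The ring of the fixed scheme of $X_k$ is
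\[
B/(\pi,\Delta x,\dots,\Delta^gx)=k[[x]]/(ux^p+\text{terms of higher order}).
\]
It has length $p$, so $u$ is a unit. This is condition (2) of Definition \ref{def2.1}.
\end{proof}

\begin{thm}\label{thm3.3}
Let $A$ be an abelian variety of dimension $g$ over $K$. Suppose that one of the following holds.
\begin{enumerate}[(1)]
\item $A$ is potentially ordinary and $W_A$ has order at most $p$.
\item $p\ge2g+1$.
\end{enumerate}
Then $A$ has a regular projective model over $R$ whose reduced special fibre is a strict normal crossings divisor.
\end{thm}
\begin{proof}
If $W_A$ is trivial, we apply Theorem \ref{thm3.1} and Lemma \ref{lem3.1} (1). This covers $p>2g+1$, since a nontrivial $p$-group has no faithful representation with rational character of dimension less than $p-1$. Suppose that $W_A$ is nontrivial. In case (1), the hypothesis of Lemma \ref{lem3.1} (2) holds by Propositions \ref{prop3.1} and \ref{prop2.2}. In case (2) it holds by Proposition \ref{prop3.2}, because the action of $\Gamma$ extends to the abelian scheme $X$ and preserves its zero section.
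\end{proof}

The hypotheses of Theorem \ref{thm3.3} are invariant under isogeny. So the conclusion also holds for the quotient of $A$ by any finite subgroup scheme. The next corollary lists some situations where the bound on $W_A$ is automatic.

\begin{cor}\label{cor3.1}
An abelian variety $A$ over $K$ has an snc model in each of the following cases.
\begin{enumerate}[(1)]
\item $A$ is potentially ordinary of dimension less than $2(p-1)$.
\item $A$ is a quadratic twist of an abelian variety with ordinary semi-stable reduction. Here $p=2$ is allowed.
\item $A$ is an isogeny factor of the Weil restriction of an abelian variety with ordinary semi-stable reduction, along a separable extension of degree less than $2p$.
\end{enumerate}
\end{cor}
\begin{proof}
In case (1) the group $W_A$ acts faithfully on the formal group of the semi-abelian reduction. This is a formal torus of dimension $g$, so $W_A$ embeds in $\mathrm{GL}_g(\Z_p)$. Hence it has no subgroup of order $p^2$. In the other two cases $A$ acquires ordinary semi-stable reduction over a Galois extension of degree not divisible by $p^2$.
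\end{proof}

The method also applies to varieties without a group structure.

\begin{cor}\label{cor3.2}
Let $L/K$ be a totally ramified cyclic extension of degree $p$, and let $\mathcal V$ be a smooth projective $\OO_L$-scheme. Then the Weil restriction $\operatorname{Res}_{L/K}(\mathcal V_L)$ has an snc model.
\end{cor}
\begin{proof}
Let $X$ be the product over $\OO_L$ of the $p$ conjugates of $\mathcal V$. A generator $\sigma$ of the Galois group acts on $X$ by permuting the factors. At a fixed point of $\breve X$, let $f_1,\dots,f_d$ be relative coordinates on one factor which vanish at the point. Definition \ref{def2.2} holds with $t_1=\pi$ and with the elements $\sigma^i(1+f_j)$ as the $v$'s. So Proposition \ref{prop2.2} and Lemma \ref{lem3.1} apply.
\end{proof}

\begin{rmk}\label{rmk3.1}
The hypotheses on the reduction are used to obtain the unit in Definition \ref{def2.1} (2), which the last step of the proof of Proposition \ref{prop2.1} needs. The bound on $W_A$ is needed because we do not know how to repeat the construction on the quotient $Y'/\langle\sigma\rangle$.
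\end{rmk}

\appendix
\section{Certain monomial blow-ups are log regular}
Twice above we blew up ideals which are monomial in parameters not belonging to the log structure. The following lemma shows that this preserves log regularity when the ideals satisfy an exchange condition.

Let $B$ be a complete log regular local ring as before, with chart $P$ and parameters $x_1,\dots,x_d$. Let $(S_\lambda)$ be a finite family of sets of monomials, each containing an element of $P$. Suppose that to each parameter $x_j$ occurring in some $S_\lambda$ we have attached an index $\lambda(j)$ with $x_j\in S_{\lambda(j)}$. Suppose also that
\begin{equation}\label{eqA.1}
x_j\mu\in S_\lambda\ \text{ and }\ \nu\in S_{\lambda(j)}\quad\Longrightarrow\quad\nu\mu\in S_\lambda .
\end{equation}

\begin{lem}\label{lemA.1}
Let $Y\to\Spec B$ be the normalised blow-up of the product of the ideals $S_\lambda B$. Let $\OO$ be the local ring at a point of $Y$ above the closed point, and let $m_\lambda\in S_\lambda$ generate $S_\lambda\OO$. Put $\xi_j=x_j/m_{\lambda(j)}$, or $\xi_j=x_j$ if $x_j$ does not occur. Let $J$ be the set of $j$ such that $\xi_j$ is a unit of $\OO$, and let $G$ be the group generated by $P$ and the $x_j$ with $j\in J$.
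\begin{enumerate}[(1)]
\item The ring $\OO$ is log regular, and all $m_\lambda$ lie in $G$.
\item The group of units of $\OO\otimes_RK$ is $\OO^\times G$.
\item The ring $\OO$ is a localisation of a $B$-algebra generated by the $\xi_j$ with $j\notin J$ and by elements of $G$.
\end{enumerate}
The same statements hold for the local rings of any log blow-up of $Y$.
\end{lem}
\begin{proof}
The chart $P\oplus\N^d\to B$ given by all monomials defines a larger log structure, which is also log regular. For this structure $Y$ is a log blow-up, so it is log regular, see \cite[10.3]{kato} and \cite[\S4]{niz}. Near our point it is the spectrum of $B\otimes_{\Z[P\oplus\N^d]}\Z[Q]$. Here $Q$ is the saturation in $P^{\mathrm{gp}}\oplus\Z^d$ of the monoid generated by $P\oplus\N^d$ and the quotients $\mu/m_\lambda$ with $\mu\in S_\lambda$.

Suppose that $m_\lambda=x_j\mu$. By (\ref{eqA.1}) the monomial $m_{\lambda(j)}\mu$ lies in $S_\lambda$, so it is divisible by $m_\lambda$ in $\OO$. Hence $j\in J$. This shows that $m_\lambda\in G$. It follows that $P^{\mathrm{gp}}\oplus\Z^d$ is the direct sum of $G$ and the free abelian group on the $\xi_j$ with $j\notin J$.

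In a monomial $\mu\in S_\lambda$, replace each $x_j$ with $j\notin J$ by $m_{\lambda(j)}$. By (\ref{eqA.1}) we get an element $\mu'\in S_\lambda\cap G$, and $\mu$ is the product of $\mu'$ and powers of these $\xi_j$. Therefore
\[
Q=Q'\oplus\bigoplus_{j\notin J}\N\,\xi_j,\qquad Q'=Q\cap G .
\]
This gives (3). It also shows that $\OO$ is log regular for the chart $Q'$, with the $\xi_j$ for $j\notin J$ as additional parameters.

For $j\in J$ the element $x_j$ generates $S_{\lambda(j)}\OO$, so it divides an element of $P$. Hence $Q'$ is invertible on the generic fibre. Since $Q'$ contains $P$, it is invertible only there. By \cite[11.6]{kato}, the chart $Q'$ defines the log structure of the special fibre. This proves (1) and (2). A further log blow-up replaces $Q'$ by a larger submonoid of $G$, which gives the last assertion.
\end{proof}

\end{document}
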